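\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\renewcommand{\thesubsection}{\arabic{subsection}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{On noncentral torsion in towers of bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapovitch, Petrunin and Tuschmann showed that, for certain towers of bundles with circles and simply connected manifolds as fibers, the torsion of the fundamental group becomes central in a subgroup whose index is bounded in terms of the fibers.
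We allow fibers with any finite fundamental group and prove a stronger conclusion: modulo a finite normal subgroup, the group is a lattice in a connected nilpotent Lie group.
The order of this subgroup has an explicit bound, which is attained up to a constant factor in infinite families.

The examples show that the index cannot be bounded in terms of the dimension, even if all fibers are nonnegatively curved homogeneous spaces.
Such a bound does hold for compact connected structure groups.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}
We strengthen the main theorem of Kapovitch, Petrunin and Tuschmann \cite{KPT17} and determine what its constant has to depend on.

All fibers below are connected.
Let $F$ be a closed manifold with finite fundamental group.
Denote by $t(F)$ the exponent of the torsion subgroup of $H^*(F;\ZZ)$, and by $b_{\mathrm{ev}}$ and $b_{\mathrm{odd}}$ the sums of its even and of its odd Betti numbers.
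Set
\begin{gather*}
q(F)=t(F)\cdot\gcd(b_{\mathrm{ev}},b_{\mathrm{odd}}),\\
\nu(F)=q(F)^{b_2(F)}\cdot|\pi_1F|^{b_2(F)+1},
\qquad
\rho(F)=b_2(F)+\log_2|\pi_1F|.
\end{gather*}
For the circle, set $\nu(\Sph^1)=1$ and $\rho(\Sph^1)=0$.
We write $\Tor(\Gamma)$ for the set of elements of finite order in a group $\Gamma$, and $\mathrm{Z}(\Gamma)$ for its center.

\begin{thm}\label{thm:main}
Let
\begin{equation}\label{eq:tower}
E=E_n\xrightarrow{F_n}E_{n-1}\xrightarrow{F_{n-1}}\dots\xrightarrow{F_1}E_0=\{pt\}
\end{equation}
be a tower of fiber bundles, each homotopically trivial over the $1$-skeleton of its base.
Suppose that every $F_i$ is a circle or a closed manifold with finite fundamental group.
Set $\nu=\prod_i\nu(F_i)$ and $\rho=\sum_i\rho(F_i)$.
\begin{enumerate}
\item[(a)] There is a normal subgroup $\Phi\subset\pi_1E$ of order dividing $\nu$ such that $\pi_1E/\Phi$ is a lattice in a connected nilpotent Lie group.
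\item[(b)] The set $\Tor(\pi_1E)$ is a finite subgroup, and $[\Tor(\pi_1E),\pi_1E]\subset\Phi$.
The centralizer $\Gamma$ of $\Tor(\pi_1E)$ is nilpotent and satisfies
\[
[\pi_1E:\Gamma]\le\nu^{\rho}
\quad\text{and}\quad
\Tor(\Gamma)\subset\mathrm{Z}(\Gamma).
\]
\end{enumerate}
\end{thm}

In \cite{KPT17} the fibers other than circles are simply connected, and the conclusion is that some nilpotent subgroup with central torsion has index at most $\mathrm{Const}(F_1,\dots,F_n)$.
In that setting our bound involves only the additive homology of the simply connected fibers, and it does not grow with the number of circles.

The next theorem shows that the homological torsion cannot be removed from the bound.
Let $L_\ell=\Sph^3/\ZZ_\ell$ be the quotient by a subgroup of the Hopf circle.
Let $W_k$ be the Aloff--Wallach space, the quotient of $\SU(3)$ by the circle with weights $(1,k,-k-1)$.

\begin{thm}\label{thm:examples}
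Consider either of the following arrays of fibers:
\begin{enumerate}
\item[(a)] $\Sph^2,\ \Sph^1,\ \Sph^2,\ \Sph^1,\ W_k\times\SU(3),\ \Sph^1$, where $k$ is a positive multiple of $3$; in this case set $\ell=k^2+k+1$;
\item[(b)] $\Sph^2,\ \Sph^1,\ \Sph^2,\ \Sph^1,\ L_\ell\times\Sph^3$, where $\ell\ge2$.
\end{enumerate}
There is a tower of smooth bundles with these fibers, each trivial over the $1$-skeleton, such that $\pi_1E$ is finite, its commutator subgroup has order $\ell$, and all its abelian subgroups have index at least $\ell$.
The universal cover of $E$ is diffeomorphic to $\Sph^3\times\Sph^3\times\SU(3)\times\SU(3)$ in case \textup{(a)} and to $(\Sph^3)^4$ in case \textup{(b)}.
\end{thm}

The cohomology of $W_k$ is $\ZZ$ in degrees $0,2,5,7$, it is $\ZZ_\ell$ in degree $4$, and it vanishes otherwise \cite{AW}.
Hence $\nu=32\ell$ in case (a), while $\nu=4\ell$ in case (b).
In both cases $|\Phi|\ge\ell$, so Theorem~\ref{thm:main}(a) is sharp up to a constant factor on these families.

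The towers in (a) satisfy the hypotheses of \cite{KPT17} and have dimension $22$.
Thus the constant there cannot be replaced by a function of the dimensions and Betti numbers of the fibers.

Our method gives two further results.

\begin{thm}\label{thm:compact}
Suppose that \eqref{eq:tower} is a tower of smooth bundles whose structure groups are compact connected Lie groups, and that every $F_i$ is a circle or a closed simply connected manifold.
Set $m=\dim E$.
Then the conclusions of Theorem~\ref{thm:main} hold with the bounds
\[
|\Phi|\le 2^m
\quad\text{and}\quad
[\pi_1E:\Gamma]\le 2^{m^2/4}.
\]
\end{thm}

\begin{thm}\label{thm:ricci}
Suppose that the bundles in \eqref{eq:tower} are homotopically trivial over the $1$-skeleta, and that every $F_i$ is a closed manifold which has finite fundamental group or admits a metric of nonnegative Ricci curvature.
Then $\pi_1E$ has a nilpotent subgroup with central torsion whose index is bounded in terms of $F_1,\dots,F_n$.
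\end{thm}

\section*{Motivation}

\subsection{Conjectures}
The towers were introduced as a test case for the following conjecture; see \cite{KPT10,KPT17}.

\begin{conj}[Kapovitch--Petrunin--Tuschmann]\label{con:tor}
The fundamental group of a closed almost nonnegatively curved $m$-manifold has a nilpotent subgroup with central torsion whose index is bounded in terms of $m$.
\end{conj}

As explained in \cite{KPT17}, it implies the conjecture of Fukaya and Yamaguchi \cite{FY} that nonnegative sectional curvature forces an abelian subgroup of index bounded in terms of $m$.
The latter has been proved in dimension four by Bru\`e, Naber and Semola \cite{BNS4}, and under torus symmetry assumptions by Wiemeler \cite{Wi}.
Its analog for positive Ricci curvature is false \cite{BNS9}.
We do not settle either conjecture, and we do not know whether the manifolds in Theorem~\ref{thm:examples} are almost nonnegatively curved.

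\subsection{About the towers}
The approach proposed in \cite{KPT17} starts from a collapsing sequence.
Under a smoothness assumption, one expects a tower with nonnegatively curved fibers, which should then be refined into circles and simply connected fibers.
Theorem~\ref{thm:ricci} applies to nonnegatively curved fibers as they are, provided that the bundles are homotopically trivial over the $1$-skeleta.

On the other hand, all fibers in Theorem~\ref{thm:examples} are compact homogeneous spaces of nonnegative curvature.
So the existence of such a tower cannot by itself give the bound in Conjecture~\ref{con:tor}; one needs more information about the bundles.
Theorem~\ref{thm:compact} gives one sufficient condition.
If the fibers in that theorem carry invariant metrics of nonnegative curvature, then $E$ is almost nonnegatively curved by \cite{FY}, and Conjecture~\ref{con:tor} holds for this class of manifolds.

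Theorem~\ref{thm:main}(a) also excludes some groups whose torsion is already central.
Let $p$ be a prime, and let $H$ be generated by $x,y,z$ with $z$ central and $[x,y]=z^p$.
Let $\tau$ generate $\ZZ_p$, and form $(H\times\ZZ_p)\rtimes\ZZ$, where the generator $u$ of $\ZZ$ fixes $x,y,\tau$ and sends $z$ to $z\tau$.
The torsion $\langle\tau\rangle$ is central.
Map this group to a connected nilpotent Lie group, and lift the images of the generators to the universal cover.
Conjugation by $\tilde u$ changes $\tilde x$ and $\tilde y$ by central elements, so it fixes $[\tilde x,\tilde y]$ and $\tilde z^p$.
Since roots are unique, it fixes $\tilde z$, and therefore $\tau$ maps to the identity.
Hence this group can occur in Theorem~\ref{thm:main} only if $p$ divides $\nu$.

Finally, Theorem~\ref{thm:examples}(b) shows that the diffeomorphism group of $(\Sph^3)^4$ is not Jordan; that is, its finite subgroups do not have abelian subgroups of uniformly bounded index.
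The first closed manifold with this property, $T^2\times\Sph^2$, was found by Csik\'os, Pyber and Szab\'o \cite{CPS}; see \cite{Mu} for a survey.
We are not aware of an earlier closed simply connected example.

\section*{Proofs of the bounds}

In this part we work up to homotopy, so the bundles may be replaced by fibrations whose fibers have the homotopy type of finite complexes.
The spaces $E_i$ then also have the homotopy type of finite complexes.
A circle fibration which is homotopically trivial over the $1$-skeleton is orientable, and we regard it as a principal circle bundle.

\subsection{Technical tools}

\begin{defn}
Let $F\to X'\to X$ be a fibration with $\pi_1F$ finite.
Its \emph{defect} is the index of the image of the restriction map
\[
H^2(X';\ZZ)\to\Hom(H_2F,\ZZ)\cong\ZZ^{b_2(F)}.
\]
\end{defn}

The next lemma takes the place of the finiteness theorem of Dror, Dwyer and Kan \cite{DDK} used in \cite{KPT17}.
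Like the Technical Lemma of \cite{KPT17} and an older argument of Blanchard \cite{Bl}, it applies the Leibniz rule to a class of degree two.
We take a trace where those arguments take powers of the class.

\begin{lem}\label{lem:defect}
Let $F\to X'\to X$ be a fibration over a finite complex, homotopically trivial over the $1$-skeleton, with $\pi_1F$ finite.
Then $q(F)\cdot\theta$ extends to $X'$ for every $\theta\in H^2(F;\ZZ)$.
In particular, the defect divides $q(F)^{b_2(F)}$.
\end{lem}

\begin{proof}
Let $\Aut(F)$ be the monoid of homotopy equivalences of $F$.
The classifying map $X\to B\Aut(F)$ is null-homotopic on the $1$-skeleton $X^{(1)}$.
So the fibration is induced from a fibration over the finite simply connected complex $B=X/X^{(1)}$.
Consider the Serre spectral sequence $\mathcal E$ of the latter.
Since $H^1(F;\ZZ)=0$, the only obstruction to extending $\theta$ is $d_3\theta\in H^3(B;\ZZ)$.
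We must show that $q(F)\cdot d_3\theta=0$.

A class in $H^3(B;\ZZ)$ vanishes if its pullbacks to $\Sph^3$ and to the Moore spaces $\Sph^2\cup_Ne^3$, $N\ge2$, vanish under all maps.
Indeed, the Hurewicz map $\pi_3B\to H_3B$ is onto, so such a class lies in $\Ext(H_2B,\ZZ)$; and each finite cyclic summand of $H_2B=\pi_2B$ is realized by a map from a Moore space.
By naturality, we may therefore assume that $B=\Sph^3$ or $B=\Sph^2\cup_Ne^3$.
Set $R=\ZZ$ or $R=\ZZ_N$, respectively.

Write $H=H^*(F;\ZZ)$, $t=t(F)$ and $a=d_3\theta\in H^3(B;\ZZ)=R$.
We have
\[
\mathcal E_2^{0,*}=H,\qquad
\mathcal E_2^{1,*}=0,\qquad
\mathcal E_2^{2,*}=\Hom(H_2B,H),\qquad
\mathcal E_2^{3,*}=\mathcal E_3^{3,*}=H\otimes R.
\]
Since $H_2B$ is finite, $t$ annihilates $\mathcal E_2^{2,*}$.
Thus $d_2(ty)=0$ for all $y\in H$, and we can define $D\colon H\to H\otimes R$ by $Dy=d_3(ty)$.
The Leibniz rule for the product $\theta\cdot(ty)$ gives
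\begin{equation}\label{eq:commutator}
D(\theta y)-\theta\cdot Dy=ta\cdot y.
\end{equation}

The map $D$ vanishes on the torsion of $H$.
Hence it induces an endomorphism of degree $-2$ of the free $R$-module $(H/\Tor H)\otimes R$.
Both $D$ and multiplication by $\theta$ preserve the even and the odd parts of this module.
By \eqref{eq:commutator}, their commutator is $ta$ times the identity.
Taking traces on the two parts, we get $b_{\mathrm{ev}}\,ta=b_{\mathrm{odd}}\,ta=0$ in $R$.
It follows that $q(F)\cdot a=0$.
\end{proof}

\subsection{Models}
We compare $E$ with a space in which all circles are placed on top of a simply connected base.
This is an integral counterpart of building a Sullivan model in degrees one and two.

\begin{defn}
A \emph{model} of a connected space $X$ is a map $f\colon X\to Y$, where $Y$ is the total space of a tower of $s$ principal circle bundles over $(\CP^\infty)^r$, such that
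\begin{enumerate}
\item $H_j(Y,X;\QQ)=0$ for $j\le3$;
\item the homotopy fiber $V$ of $f$ is connected and $\pi_1V$ is finite.
\end{enumerate}
We call $(r,s)$ the \emph{type} and $|\pi_1V|$ the \emph{order} of the model.
\end{defn}

Relative homology refers to the mapping cylinder.
Note that condition (1) is preserved under composition of maps.
In the following two claims, $X$ is a finite complex with a model $f\colon X\to Y$ of type $(r,s)$ and order $\mu$.

\begin{claim}\label{clm:circle}
If $X'\to X$ is a principal circle bundle, then $X'$ has a model of type $(r,s+1)$ whose order divides $\mu$.
\end{claim}

\begin{proof}
Let $c\in H^2(X;\ZZ)$ be the Euler class.
By (1), the map $f^*\colon H^2(Y;\QQ)\to H^2(X;\QQ)$ is onto.
So $e\cdot c=f^*c'$ for some integer $e\ge1$ and some $c'\in H^2(Y;\ZZ)$.
Let $Y'\to Y$ be the circle bundle with Euler class $c'$.
Then $f^*Y'\cong X'/\ZZ_e$, and we get a map $f'\colon X'\to Y'$ over $f$ which is an $e$-fold covering on each fiber.

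The image of $\pi_1X'$ in $\pi_1Y'$ maps onto $\pi_1Y$ by (2), and it contains the $e$-th power of the class of the fiber.
So it defines a finite cover of $Y'$ which has connected fibers over $Y$.
This cover is an oriented circle bundle over $Y$, and hence it can be made principal.
Replace $Y'$ by this cover and $f'$ by its lift.
Now $f'$ is onto on fundamental groups, and it factors as
\[
X'\to f^*Y'\to Y'.
\]

The first map is a finite covering which restricts to a covering of a circle by a circle over each point of $X$.
So it is an isomorphism on rational homology.
The second map satisfies (1), by the Serre spectral sequence over the pair $(Y,X)$.
Thus $f'$ satisfies (1).

The second map has homotopy fiber $V$.
Therefore the homotopy fiber $V'$ of $f'$ is a covering space of $V$.
It is connected because $f'$ is onto on fundamental groups.
Hence $\pi_1V'$ is a subgroup of $\pi_1V$.
\end{proof}

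\begin{claim}\label{clm:finite}
Let $F\to X'\to X$ be a fibration with finite $\pi_1F$ and finite defect $\delta$.
Set $b=b_2(F)$.
Then $X'$ has a model of type $(r+b,s)$ whose order divides $\mu\cdot\delta\cdot|\pi_1F|^{b+1}$.
\end{claim}

\begin{proof}
Choose $b$ classes in $H^2(X';\ZZ)$ which restrict to a basis of the image of this group in $\Hom(H_2F,\ZZ)$.
They define a map $u\colon X'\to A=(\CP^\infty)^b$ such that $u_*(H_2F)$ has index $\delta$ in $H_2A=\ZZ^b$.
Let $f'$ be the composition
\[
X'\to X\times A\to Y\times A,
\]
where the first map is given by the projection and $u$, and the second is $f\times\mathrm{id}$.
The target is a tower of $s$ principal circle bundles over $(\CP^\infty)^{r+b}$.

We have $H_1(F;\QQ)=H_3(A;\QQ)=0$, and $u|_F$ is an isomorphism on $H_2(\,\cdot\,;\QQ)$.
So $H_j(A,F;\QQ)=0$ for $j\le3$.
The first map is a map of fibrations over $X$ which equals $u|_F$ on the fiber, so it satisfies (1) by the relative Serre spectral sequence.
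The second map satisfies (1) by the K\"unneth formula.

The homotopy fiber of the first map is the homotopy fiber $V_F$ of $u|_F$.
It is connected, and there is an exact sequence
\[
\pi_2F\xrightarrow{u_*}\ZZ^b\to\pi_1V_F\to\pi_1F\to1.
\]
By Hopf's theorem, the cokernel of $\pi_2F\to H_2F$ is $H_2(\pi_1F)$, which is annihilated by $|\pi_1F|$.
Therefore $u_*(\pi_2F)$ contains $|\pi_1F|\cdot u_*(H_2F)$, and $|\pi_1V_F|$ divides $\delta\cdot|\pi_1F|^{b+1}$.
The homotopy fiber $V'$ of $f'$ fits into a fibration $V_F\to V'\to V$, and the claim follows.
\end{proof}

\subsection{From models to groups}

\begin{prop}\label{prop:structure}
Suppose that each step of the tower \eqref{eq:tower} either is a principal circle bundle, or has finite $\pi_1F_i$ and finite defect $\delta_i$.
Then the conclusions of Theorem~\ref{thm:main} hold with $\nu$ replaced by
\[
\mu=\prod\delta_i\cdot|\pi_1F_i|^{b_2(F_i)+1},
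\]
where the product runs over the steps of the second kind.
If the fibers of these steps are simply connected, then also $[\pi_1E:\Gamma]\le\mu^s$, where $s$ is the number of circle bundles.
\end{prop}

\begin{proof}
Start with the identity map of a point and apply the two claims.
We get a model $E\to Y$ of type $(r,s)$, with $r=\sum b_2(F_i)$, whose order divides $\mu$.
The map $\pi_1E\to\pi_1Y$ is onto.
Its kernel $\Phi$ is a quotient of $\pi_1V$, so $|\Phi|$ divides $\mu$.

The fiber of $Y\to(\CP^\infty)^r$ is a tower of principal circle bundles over a point.
Its fundamental group $\Lambda$ is therefore torsion-free and nilpotent, of Hirsch length $s$.
We have $\pi_1Y=\Lambda/C$, where $C$ is the image of the boundary map
\[
\ZZ^r=\pi_2\bigl((\CP^\infty)^r\bigr)\to\Lambda.
\]
As for any fibration, this image is central.
By Malcev's theory \cite[Chapter II]{Ra}, $\Lambda$ is a lattice in a simply connected nilpotent Lie group $\mathcal N$, the center of $\Lambda$ is central in $\mathcal N$, and $\Lambda/\mathrm{Z}(\Lambda)$ is torsion-free.
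Hence $\Lambda/C$ is a lattice in $\mathcal N/C$, which proves (a).

Moreover, the torsion of $\Lambda/C$ lies in $\mathrm{Z}(\Lambda)/C$, so it is a finite central subgroup.
Its preimage in $\pi_1E$ is $\Tor(\pi_1E)$.
Thus $\Tor(\pi_1E)$ is a finite subgroup and $[\Tor(\pi_1E),\pi_1E]\subset\Phi$.
By the definition of $\Gamma$, the subgroup $\Tor(\Gamma)=\Gamma\cap\Tor(\pi_1E)$ is central in $\Gamma$.
It contains $\Gamma\cap\Phi$, and $\Gamma/(\Gamma\cap\Phi)$ is nilpotent; so $\Gamma$ is nilpotent.

Each torsion element has at most $|\Phi|$ conjugates.
Hence $[\pi_1E:\Gamma]\le\mu^g$ if $\Tor(\pi_1E)$ is generated by $g$ elements.
To estimate $g$, consider the normal series of $\pi_1E$ formed by the kernels of the maps $\pi_1E\to\pi_1E_i$.
Its factors are quotients of the groups $\pi_1F_i$.
The Hirsch length of $\pi_1E$ is $s-\rank C\ge s-r$.
So at most $\min(r,s)$ of the $s$ cyclic factors that come from circles are finite.
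Intersecting the series with $\Tor(\pi_1E)$, we see that we can take
\[
g\le\min(r,s)+\sum\log_2|\pi_1F_i|,
\]
with the sum over the steps of the second kind.
This gives both bounds on the index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:defect}, Proposition~\ref{prop:structure} applies and $\mu$ divides $\nu$.
\end{proof}

\begin{rmk}
At a step with finite $\pi_1F_i$ and $\chi(F_i)\ne0$, triviality over the $1$-skeleton can be replaced by the weaker assumption that $\pi_1E_{i-1}$ acts trivially on $H^2(F_i;\ZZ)$.
Indeed, the obstruction $d_3\theta\in H^3(E_{i-1};\ZZ)$ vanishes in $E_i$, so it is annihilated by $\chi(F_i)$ by the Becker--Gottlieb transfer \cite{BG}.
Theorem~\ref{thm:main} then holds with $|\chi(F_i)|$ in place of $q(F_i)$.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Consider a step with simply connected fiber $F$ and structure group $G$.
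We may assume that $G$ acts effectively, so $\rank G\le\dim F$.
The bundle is induced from the universal one over $BG$.
Therefore every class in the kernel of $d_3\colon H^2(F;\ZZ)\to H^3(BG;\ZZ)$ extends to the total space.

Since $BG$ is simply connected and $\pi_3BG=0$, we have $H^3(BG;\ZZ)=\Ext(\pi_1G,\ZZ)$.
The order of this group is $|\pi_1[G,G]|$.
The center of a compact simple Lie group of rank $j$ has order at most $j+1\le2^j$.
So the defect is at most $2^{\dim F}$.
If the tower has $s$ circles, then $\mu\le2^{m-s}$, and Proposition~\ref{prop:structure} gives $[\pi_1E:\Gamma]\le2^{s(m-s)}\le2^{m^2/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ricci}]
Let $F$ be one of the fibers.
Let $B$ be the universal cover of $B\Aut(F)$, and let $F\to U\to B$ be the pullback of the universal fibration.
Every fibration with fiber $F$ which is homotopically trivial over the $1$-skeleton is induced from this one.

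It suffices to find, for each $F$, a finite connected cover $\hat U\to U$ such that $\hat U\to B$ is a composition of fibrations of the kind allowed in Theorem~\ref{thm:main}.
Indeed, define $\hat E_i$ inductively as the pullback of $\hat U_i$ along $\hat E_{i-1}\to E_{i-1}\to B_i$.
Then $\hat E_n$ is, up to homotopy, a finite connected cover of $E$ to which Theorem~\ref{thm:main} applies.
The degree of this cover and the new fibers depend only on $F_1,\dots,F_n$.

If $\pi_1F$ is finite, take $\hat U=U$.
Otherwise, by Cheeger and Gromoll \cite{CG}, the group $\pi_1F$ is virtually abelian and acts by product isometries on $\tilde F=\RR^k\times F'$, where $F'$ is compact.
The map $\pi_1F\to\pi_1U$ is onto and has central kernel.
So, after passing to a finite cover of $U$, we may assume that $\pi_1F=\ZZ^k\times A$ with $A$ finite abelian.
The fixed set of $A$ in $\RR^k$ is a nonempty affine subspace invariant under a cocompact group, so it is all of $\RR^k$.
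Thus $\tilde F/A=\RR^k\times(F'/A)$, and $F'/A$ is a closed manifold with finite fundamental group.

Let $F\to T^k$ be a map which induces the projection $\pi_1F\to\ZZ^k$.
Since $B$ is simply connected, $H^2(B,U;\ZZ^k)\cong H^1(F;\ZZ^k)$.
So this map extends to a map $U\to U'$ over $B$, where $U'$ is a principal $T^k$-bundle.
The homotopy fiber of $U\to U'$ is $\tilde F/A\simeq F'/A$.

Since $\pi_1T^k\to\pi_1U'$ is onto, the monodromy of $U\to U'$ is given by the deck transformations of $\tilde F/A$.
They act on $F'/A$ by isometries, so they represent finitely many homotopy classes.
Hence the fibration $U\to U'$ becomes homotopically trivial over the $1$-skeleton after pullback to a finite connected cover of $U'$.
As $B$ is simply connected, this cover is again a principal torus bundle over $B$; in particular, it is a tower of principal circle bundles.
Let $\hat U$ be the induced cover of $U$.
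\end{proof}

\section*{Construction of the examples}

We will find a loop of diffeomorphisms which has finite order and whose orbits generate a fundamental group $\ZZ_\ell$.
Used as a clutching map over a torus, it produces a commutator of order $\ell$.
Its finite order allows us to extend the bundle from the torus to a product of lens spaces.

\subsection{A loop of finite order}
We treat the two cases of Theorem~\ref{thm:examples} together.
For an integer vector $v$ with zero sum, denote by $v(s)$ the diagonal matrix with entries $e^{2\pi iv_js}$, where $s\in\RR/\ZZ$.
Define a Lie group $K$, a subgroup $J$ of its diagonal torus $T$, and a vector $w$ as follows.
\begin{enumerate}
\item[(a)] $K=\SU(3)$, the group $J$ is the circle $z(s)$ with $z=(1,k,-k-1)$, and $w=(2k+1,-k-2,1-k)$.
\item[(b)] $K=\SU(2)$, $w=(1,-1)$, and $J$ is generated by $w(1/\ell)$.
\end{enumerate}
In case (a), a direct calculation gives
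\begin{equation}\label{eq:vectors}
\langle w,z\rangle=0
\quad\text{and}\quad
(2k+1)z-w=(0,2\ell,-2\ell).
\end{equation}
Also, $2k+1$ is prime to $\ell$, since $4\ell-(2k+1)^2=3$ and $3\nmid\ell$.
So in both cases $\zeta=w(1/\ell)$ is an element of $J$ of order $\ell$.

Set $Q=J\backslash K$; it is $W_k$ or $L_\ell$, respectively.
Let $\mathcal G=C^\infty(Q,K)$ with pointwise multiplication.
The formula $\psi_s(Jg)=g^{-1}w(s)g$ defines a loop $\psi$ in $\mathcal G$.

\begin{claim}\label{clm:gauge}
The loop $\psi$ has finite order in $\pi_1\mathcal G$.
\end{claim}

\begin{proof}
Rationally, $\SU(2)$ is $K(\QQ,3)$ and $\SU(3)$ is $K(\QQ,3)\times K(\QQ,5)$.
Therefore $\pi_1\mathcal G\otimes\RR$ is $H^2(Q;\RR)$ in case (b) and $H^2(Q;\RR)\oplus H^4(Q;\RR)$ in case (a).
The components of a loop are found by pulling the generators of $H^*(K;\RR)$ back to $\Sph^1\times Q$ and integrating over $\Sph^1$.

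In case (b) the group $H^2(Q;\RR)$ vanishes, and we are done.
In case (a) we have $H^4(Q;\RR)=0$, so it remains to consider the generator $\eta\in H^3(K;\RR)$.

The map $\Sph^1\times Q\to K$ factors through
\[
T\times(T\backslash K)\to K,\qquad(\tau,Tg)\mapsto g^{-1}\tau g,
\]
which is invariant under the Weyl group.
So $\eta$ pulls back to an invariant element of
\[
H^3(T\times(T\backslash K);\RR)=H^1(T;\RR)\otimes H^2(T\backslash K;\RR)=\mathfrak t^*\otimes\mathfrak t^*.
\]
Such an element is a multiple of the inner product on $\mathfrak t$.
Pulling back further to $\Sph^1\times Q$ evaluates the first factor on $w$ and restricts the second factor to the Lie algebra $\RR z$ of $J$.
The result is zero by \eqref{eq:vectors}.
\end{proof}

Let $J$ act on $P=K\times K$ by left multiplication on both factors.
Denote by $\mathcal D$ the identity component of the group of diffeomorphisms of $P$ that commute with $J$.
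It contains the loop
\[
\omega(s)\colon(g,h)\mapsto(w(s)g,w(s)h).
\]
The element $\omega(1/\ell)$ is the action of $\zeta\in J$, so it is central in $\mathcal D$.
Set $\mathcal H=\mathcal D/\langle\zeta\rangle$ and $\bar P=\langle\zeta\rangle\backslash P$.
The connected group $\mathcal H$ acts on $\bar P$ and commutes with the free action of $J/\langle\zeta\rangle$.
The path $\lambda(s)=\omega(s/\ell)$, $0\le s\le1$, is a loop in $\mathcal H$.

The next proof uses gauge transformations for both projections $K\times K\to K$.
Gauge transformations of $\Sph^3\times\Sph^3$ were used to untwist circle actions in \cite{BNSM}.

\begin{claim}\label{clm:loop}
The loop $\lambda$ has finite order in $\pi_1\mathcal H$, and its orbits generate $\pi_1\bar P=\ZZ_\ell$.
\end{claim}

\begin{proof}
To $\gamma\in\mathcal G$ assign the diffeomorphism
\[
(g,h)\mapsto\bigl(g,\ g\,\gamma(Jg)\,g^{-1}h\bigr).
\]
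It commutes with $J$, and the assignment is a continuous homomorphism.
It sends $\psi$ to the loop $(g,h)\mapsto(g,w(s)h)$.
By Claim~\ref{clm:gauge}, this loop has finite order in $\pi_1\mathcal D$.
By symmetry, so does the loop $(g,h)\mapsto(w(s)g,h)$.
Since $\pi_1\mathcal D$ is abelian, their product $\omega$ has finite order.
The image of $\omega$ in $\pi_1\mathcal H$ is $\lambda^\ell$, and the first statement follows.

An orbit of $\lambda$ lifts to a path from $p$ to $\zeta p$ in the simply connected space $P$.
This proves the second statement.
\end{proof}

\subsection{The base}
Let $N_0$ be the order of $\lambda$, and set $\Sigma=\Sph^2\cup_{N_0}e^3$.
Since $\pi_2B\mathcal H=\pi_1\mathcal H$, the principal $\mathcal H$-bundle over $\Sph^2$ with clutching loop $\lambda$ extends to $\Sigma$.

Denote by $T^2\subset L_N\times L_N$ the product of two Hopf fibers; these fibers represent the standard generators of $\pi_1(L_N\times L_N)=\ZZ_N^2$.

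\begin{lem}\label{lem:base}
For some $N$ there is a map $\varphi\colon L_N\times L_N\to\Sigma$ such that
\begin{enumerate}
\item $\varphi|_{T^2}$ is homotopic to the degree one map $T^2\to\Sph^2\subset\Sigma$ that collapses the $1$-skeleton;
\item the composition of $\varphi$ with the covering $\Sph^3\times\Sph^3\to L_N\times L_N$ is null-homotopic.
\end{enumerate}
\end{lem}

\begin{proof}
First observe that if $A$ is an abelian group of order $e$ and $j\ge3$, then reduction modulo $N$ induces the zero map
\begin{equation}\label{eq:inflation}
H^j(\ZZ_N^2;A)\to H^j(\ZZ_{eN}^2;A).
\end{equation}
Indeed, on the standard chain complexes with one cell in each degree, the map $\ZZ_{eN}\to\ZZ_N$ is multiplication by $e^i$ in degrees $2i$ and $2i+1$.
Its tensor square is divisible by $e$ in all degrees $j\ge3$.

Let $\Sigma_j$ be the $j$-th Postnikov stage of $\Sigma$, so $\Sigma_2=K(\ZZ_{N_0},2)$.
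Start with $N=N_0$ and the map $K(\ZZ_N^2,1)\to\Sigma_2$ given by the cup product of the two coordinate classes.
This product takes the value $1$ on the torus spanned by the standard generators, and this remains true after pullback to $K(\ZZ_{eN}^2,1)$.

By Serre's theorem, all homotopy groups of $\Sigma$ are finite.
The obstruction to lifting a map from $\Sigma_{j-1}$ to $\Sigma_j$ lies in $H^{j+1}(\ZZ_N^2;\pi_j\Sigma)$.
By \eqref{eq:inflation}, it vanishes once $N$ is replaced by a suitable multiple.
After four such steps we get a map $K(\ZZ_N^2,1)\to\Sigma_6$.

For complexes of dimension at most $6$, the projection $\Sigma\to\Sigma_6$ induces a bijection on homotopy classes of maps.
So the composition
\[
L_N\times L_N\to K(\ZZ_N^2,1)\to\Sigma_6
\]
lifts to a map $\varphi$ to $\Sigma$.
Property (1) holds because maps $T^2\to\Sigma$ are classified by $H^2(T^2;\ZZ_{N_0})$.
Property (2) holds because $\Sph^3\times\Sph^3\to K(\ZZ_N^2,1)$ is null-homotopic.
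\end{proof}

\subsection{The towers}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Use $\varphi$ to pull the principal $\mathcal H$-bundle over $\Sigma$ back to $B=L_N\times L_N$.
The group $\mathcal D$ is the identity component of the automorphism group of the principal bundle $P\to J\backslash P$, so $\mathcal D$ and $\mathcal H$ are Fr\'echet Lie groups.
For such groups, the continuous and the smooth classifications of principal bundles over a closed manifold agree \cite{MW}.
Thus we may assume that our bundle is smooth.
Let $E\to B$ be the associated bundle with fiber $\bar P$.

The manifold $B$ is a tower with fibers $\Sph^2,\Sph^1,\Sph^2,\Sph^1$, in which every step is a product or a principal circle bundle.
The map $(g,h)\mapsto(Jg,g^{-1}h)$ identifies $J\backslash P$ with $Q\times K$.
In case (b), this gives $\bar P=L_\ell\times\Sph^3$.
In case (a), the circle $J/\langle\zeta\rangle$ acts freely on $E$, and the quotient is the associated bundle over $B$ with fiber $W_k\times\SU(3)$.
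So $E$ is a tower with the required fibers.
All structure groups are connected, and hence all bundles are trivial over the $1$-skeleta.

By Lemma~\ref{lem:base}(2), the manifold $E$ is covered by $\Sph^3\times\Sph^3\times\bar P$.
So its universal cover is $\Sph^3\times\Sph^3\times K\times K$.

Since $\pi_2B=0$, we have an extension
\[
1\to\ZZ_\ell\to\pi_1E\to\ZZ_N^2\to1.
\]
It is central because $\mathcal H$ is connected.
By Lemma~\ref{lem:base}(1), the bundle over $T^2$ is obtained from product bundles over the $1$-skeleton and over the $2$-cell by gluing them with $\lambda$.
A constant section over the $1$-skeleton gives lifts $x,y\in\pi_1E$ of the generators of $\ZZ_N^2$.
The $2$-cell shows that $[x,y]$ is represented by an orbit of $\lambda^{\pm1}$.
By Claim~\ref{clm:loop}, $[x,y]$ generates $\ZZ_\ell$, which is therefore the commutator subgroup.

Finally, let $A\subset\pi_1E$ be an abelian subgroup.
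Let $A'\subset\ZZ^2$ be the preimage of its image in $\ZZ_N^2$, and choose a basis $v,v'$ of $A'$.
The commutator of two elements of $A$ lying over $v$ and $v'$ is $[x,y]^{\det(v,v')}$.
It is trivial, so $\ell$ divides $\det(v,v')$.
Hence
\[
[\pi_1E:A]\ge[\ZZ^2:A']=|\det(v,v')|\ge\ell.\qedhere
\]
\end{proof}

\end{document}
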